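\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorema}{Theorem A (Wolff)}
\newtheorem*{theoremb}{Theorem B (Leech factorization)}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MD}{\mathcal{M}(\mathcal{D})}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title[Wolff's Ideal Theorem]
{A Short Proof of Wolff's Ideal Theorem for Multipliers on Dirichlet Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Banjade--Trent theorem on ideals of multipliers of Dirichlet space, for countably many generators and with a smaller bound. The main estimate comes from Green's formula and Bessel's inequality. No singular integral, Hardy space corona estimate, or smoothing of the data is needed.
\end{abstract}
\maketitle

Carleson's corona theorem [C] of 1962 says that $f_1,\dots,f_n$ generate the unit ideal of $H^\infty(\DD)$ exactly when $\sum|f_j|^2$ is bounded away from zero. Wolff (see [G, Chapter VIII]) allowed the lower bound to be the modulus of an analytic function.

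\begin{theorema}
Suppose $H,f_1,\dots,f_n\in H^\infty(\DD)$ and $|H|^2\le\sum_{j=1}^n|f_j|^2$ on $\DD$. Then $H^3=\sum_{j=1}^n f_jg_j$ for some $g_1,\dots,g_n\in H^\infty(\DD)$.
\end{theorema}

Treil [T] showed that the cube cannot be replaced by a square.

\medskip
Corona theorems for multipliers on Dirichlet space are due to Tolokonnikov [To] and Xiao [X], and to Trent [Tr] for countably many generators. Luo [L] treated finitely many generators in the spaces $D(\mu)$. Banjade and Trent carried Theorem A over to Dirichlet space in [BT1], and to weighted Dirichlet spaces in [BT2]. Our aim is a simpler proof of the theorem of [BT1].

\medskip
Let $dA$ and $d\sigma$ be area measure on $\DD$ and arc length on $\partial\DD$, both of total mass one, with $L^2$ norms $\|\cdot\|_A$ and $\|\cdot\|_\sigma$. The functions $\sqrt{n+1}\,z^n$, $n\ge0$, are orthonormal for $dA$. Let $E$ be one of the spaces $\mathbb{C}$, $l^2$ (written as columns), or the Hilbert--Schmidt matrices on $l^2$. We write $|\cdot|$ for the Hilbert norm in each, and also for the $l^2$ norm of a row. The $E$-valued Dirichlet space $\D(E)$ consists of the analytic functions $g=\sum a_nz^n$, $a_n\in E$, with
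\[
\|g\|_\D^2=\sum_{n=0}^\infty(n+1)|a_n|^2=\|(zg)'\|_A^2<\infty .
\]
Both $\|g\|_A$ and $\|g'\|_A$ are at most $\|g\|_\D$. We put $\D=\D(\mathbb{C})$ and denote its multiplier algebra by $\MD$.

A row $F=(f_1,f_2,\dots)$ of multipliers determines a column operator and a row operator,
\[
M_F^C\,h=F^Th\quad(h\in\D),\qquad M_F^R\,u=Fu\quad(u\in\D(l^2)).
\]
Their norms are taken as maps into $\D(l^2)$ and $\D$, respectively. Here $T$ denotes the transpose, and $\star$ will denote the adjoint.

The following is the main theorem of [BT1], with a new bound.

\begin{theorem}
Suppose that $H,f_1,f_2,\ldots\in\MD$ satisfy
\[
(\mathrm{a})\ \ \|M_F^C\|\le1,\qquad
(\mathrm{b})\ \ |H(z)|\le|F(z)|\ \text{ for every }z\in\DD.
\]
Then there is a row $G=(g_1,g_2,\dots)$ of multipliers of $\D$ such that
\[
FG^T=H^3\qquad\text{and}\qquad\|M_G^C\|\le K:=15+6\|M_H\|.
\]
\end{theorem}

We begin, as [BT1] does, by passing to a Hilbert space problem. The reproducing kernel $k_w(z)=\sum_{n\ge0}(z\bar w)^n/(n+1)$ of $\D$ is a complete Pick kernel [AM, Chapter 7]. The factorization theorem for such kernels ([BTV], [AM, Theorem 8.57]) therefore gives the following.

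\begin{theoremb}
Let $\varphi\in\MD$, let $M_F^R$ be bounded, and suppose that
$M_\varphi M_\varphi^\star\le c^2M_F^R(M_F^R)^\star$ for some $c>0$. Then $\varphi=FG^T$ for a row $G$ of multipliers with $\|M_G^C\|\le c$.
\end{theoremb}

This is the only result that we quote. It holds in every complete Pick space, including one on the disk where the corona theorem is false [AHMR].

Lemma 1 below shows that (a) makes $M_F^R$ bounded. So it is enough to find, for each $h\in\D$, a function $u\in\D(l^2)$ with
\begin{equation}\label{goal}
Fu=H^3h\qquad\text{and}\qquad\|u\|_\D\le K\|h\|_\D .
\end{equation}
Indeed, for $g\in\D$ we then have
\[
|\langle M_{H^3}^\star g,h\rangle|=|\langle(M_F^R)^\star g,u\rangle|
\le K\,\|(M_F^R)^\star g\|_\D\,\|h\|_\D .
\]
The supremum over unit vectors $h$ gives the hypothesis of Theorem B with $\varphi=H^3$ and $c=K$.

\medskip
The usual way to solve \eqref{goal} goes back to H\"ormander [H]. One subtracts $BF^T$ from a smooth solution, where the antisymmetric matrix $B$ solves an equation $\db B=W$. In [BT1] the correction comes from a Cauchy transform, and it is estimated inside the disk. That takes the Beurling transform, a second singular integral handled by infinitely many Schur tests, a separate $H^2$ estimate, and a limiting argument.

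We keep H\"ormander's algebra, but do not solve $\db B=W$. We take $B$ \emph{anti-analytic}, and ask only that $\db B$ have the same moments as $W$. The corrected function need not be analytic, but its boundary values are, and that suffices. Since $\partial B=0$, its estimate reduces to the product rule.

The closest earlier arguments are the corona proofs of Trent [Tr] and Luo [L], which estimate the Cauchy transform on the circle. In particular, Luo uses the fact that its boundary values are anti-analytic, together with Cauchy duality and a Green's formula involving second derivatives. Here Lemma 2 takes the place of those estimates.

\medskip
We need three lemmas. The first is the standard Carleson measure property of multipliers (see [S], [BT2]). Its last assertion is in [Tr], with constant $\sqrt{18}$.

\begin{lemma}
If $m=\|M_F^C\|<\infty$, then $|F|\le m$ on $\DD$,
\[
\big\|\,|F'|\,|g|\,\big\|_A\le2m\|g\|_\D\quad\text{for }g\in\D(E),
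\]
and $\|M_F^R\|\le3m$. In particular, this applies to a single multiplier.
\end{lemma}

\begin{proof}
The first claim follows from
\[
|F(w)|\,\|k_w\|_\D^2=|(M_F^Ck_w)(w)|\le m\|k_w\|_\D^2 .
\]
For scalar $g$, the second follows from $F'g=(Fg)'-Fg'$. For general $g$, square and sum over the coordinates. Finally, $(zFu)'=F(zu)'+zF'u$ gives $\|Fu\|_\D\le(m+2m)\|u\|_\D$.
\end{proof}

The next lemma is a variant of Dirichlet's principle and of Havin's description of the annihilator of the Bergman space. We prove it directly. Write $U_r(\zeta)=U(r\zeta)$ for $|\zeta|=1$.

\begin{lemma}
Let $U:\DD\to l^2$ be $C^1$, with $\partial(zU)$ and $\db U$ square integrable. Suppose that
\begin{equation}\label{moments}
\int_\DD z^n\,\db U\,dA=0\qquad\text{for all }n\ge0 .
\end{equation}
Then there is $u\in\D(l^2)$ with
\[
\|u\|_\D\le\|\partial(zU)\|_A\qquad\text{and}\qquad\lim_{r\to1}\|u_r-U_r\|_\sigma=0 .
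\]
\end{lemma}

\begin{proof}
Put $V=zU$. Integrating along radii and using the Cauchy--Schwarz inequality, we get
\[
\|V_r-V_s\|_\sigma^2\le(r-s)\,\big\|\,|\partial V|+|\db V|\,\big\|_A^2,
\qquad\tfrac12\le s<r<1 .
\]
So $V_r$, and hence $U_r$, converges in $L^2(\sigma)$ as $r\to1$. Let $c_n\in l^2$, $n\in\mathbb{Z}$, be the Fourier coefficients of $\lim U_r$. For $n\ge0$, Green's formula gives
\begin{align*}
\int_{|z|<r}z^n\,\db U\,dA&=r^{n+1}\int\zeta^{n+1}\,U_r\,d\sigma,\\
\int_{|z|<r}\bar z^n\,\partial(zU)\,dA&=r^{n+2}\int\bar\zeta^{\,n}\,U_r\,d\sigma .
\end{align*}
Let $r\to1$. The first identity and \eqref{moments} give $c_{-n-1}=0$. The second identity and Bessel's inequality give $\sum_{n\ge0}(n+1)|c_n|^2\le\|\partial(zU)\|_A^2$. Take $u=\sum_{n\ge0}c_nz^n$.
\end{proof}

The last lemma is the familiar computation for the pointwise solution of least norm (compare [HW]).

\begin{lemma}
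Assume {\rm(a)}, {\rm(b)} and $F\not\equiv0$. Then $\Psi=HF^\star/|F|^2$ extends smoothly to $\DD$, and
\[
F\Psi=H,\quad|\Psi|\le1,\quad|H\db\Psi|\le|F'|,\quad|H\partial\Psi|\le|H'|+|F'| .
\]
\end{lemma}

\begin{proof}
If $F$ vanishes to order exactly $p$ at $a$, then by (b) $H$ vanishes there to order at least $p$. Dividing both by $(z-a)^p$ does not change $\Psi$, so $\Psi$ is smooth near $a$. Away from the isolated zeros of $F$,
\[
\db\Psi=\frac{H}{|F|^2}\Big(I-\frac{F^\star F}{|F|^2}\Big)(F')^\star,
\qquad
\partial\Psi=(H'-F'\Psi)\,\frac{F^\star}{|F|^2}.
\]
Since $I-F^\star F/|F|^2$ is an orthogonal projection, all the assertions follow there from (b). They extend to $\DD$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $F\equiv0$, take $G=0$. Otherwise fix $h\in\D$, and define the antisymmetric matrix function
\[
W=Hh\,\big((\db\Psi)\Psi^T-\Psi(\db\Psi)^T\big).
\]
Since $F\Psi=H$, and hence $F\db\Psi=0$, we have
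\begin{equation}\label{WF}
WF^T=H^2h\,\db\Psi .
\end{equation}
Lemma 3 gives $|W|\le2|F'||h|$, so $\|W\|_A\le4\|h\|_\D$ by Lemma 1.

Now put
\[
W_n=\int_\DD z^nW\,dA,\qquad
Y=\sum_{n=0}^\infty\overline{W_n}\,z^n,\qquad
B=\overline{zY},
\]
where matrices are conjugated entry by entry. By Bessel's inequality,
\begin{equation}\label{Y}
\|Y\|_\D\le\|W\|_A\le4\|h\|_\D .
\end{equation}
The matrix $B$ is antisymmetric and anti-analytic. Its derivative $\db B=\sum(n+1)W_n\bar z^n$ is square integrable, and
\begin{equation}\label{same}
\int_\DD z^n(W-\db B)\,dA=0\qquad\text{for all }n\ge0 .
\end{equation}
We will apply Lemma 2 to
\[
U=H^2h\,\Psi-BF^T .
\]
Antisymmetry gives $FBF^T=0$, so $FU=H^3h$.

\medskip
By \eqref{WF}, $\db U=(W-\db B)F^T$. This is square integrable because $|F|\le1$. Since $F$ is the limit of its Taylor polynomials in $\|\cdot\|_A$, \eqref{same} implies \eqref{moments}.

Next, since $\partial B=0$,
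\[
\partial(zU)=(zh)'H^2\Psi+zhH\,(2H'\Psi+H\partial\Psi)-B\,(F+zF')^T .
\]
Using Lemma 3, $|H|\le|F|\le1$ and $|B|\le|Y|$, we find
\[
|\partial(zU)|\le|(zh)'|+\big(3|H'|+|F'|\big)|h|+\big(1+|F'|\big)|Y| .
\]
Lemma 1 and \eqref{Y} now give
\[
\|\partial(zU)\|_A\le\big(3+6\|M_H\|\big)\|h\|_\D+3\|Y\|_\D\le K\|h\|_\D .
\]

\medskip
Let $u$ be the function supplied by Lemma 2, so that $\|u\|_\D\le K\|h\|_\D$. The function
\[
Fu-H^3h=F(u-U)
\]
is analytic, and its $L^2$ means on the circles $|z|=r$ tend to $0$ as $r\to1$. These means are nondecreasing in $r$, so $Fu=H^3h$. This proves \eqref{goal}, and with it the theorem.
\end{proof}

For comparison, $K^2\le72\|M_H\|^2+450$, while the bound on $\|M_G^C\|^2$ stated in [BT1] is $144\|M_H\|^2+73{,}104$.

\medskip
The description of radicals in [BT1] follows in the usual way.

\begin{theorem}
Let $H,f_1,\dots,f_n\in\MD$. Some power of $H$ lies in the ideal of $\MD$ generated by $f_1,\dots,f_n$ if and only if
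\[
|H|^m\le C_0\sum_{j=1}^n|f_j|^2\quad\text{on }\DD
\]
for some $m\in\mathbb{N}$ and $0<C_0<\infty$.
\end{theorem}

\begin{proof}
If $H^k=\sum f_jg_j$, then $|H|^{2k}\le|F|^2\sum\|g_j\|_\infty^2$. Conversely, choose $\mu>\|M_F^C\|$. Then $|H^m|/(C_0\mu^2)\le|F/\mu|^2\le|F/\mu|$. Theorem 1, applied to $F/\mu$ and $H^m/(C_0\mu^2)$, puts $H^{3m}$ in the ideal.
\end{proof}

Neither Carleson's theorem nor Theorem A was used above. Taking $H$ to be a positive constant in Theorem 1 thus also gives a short proof of Trent's corona theorem [Tr] for countably many multipliers of $\D$.

\begin{thebibliography}{AHMR}

\bibitem[AM]{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Graduate Studies in Mathematics 44, Amer. Math. Soc., 2002.

\bibitem[AHMR]{AHMR} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{The Smirnov class for spaces with the complete Pick property}, J. London Math. Soc. 96 (2017), 228--242.

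\bibitem[BTV]{BTV} J. A. Ball, T. T. Trent and V. Vinnikov, \emph{Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper. Theory Adv. Appl. 122 (2001), 89--138.

\bibitem[BT1]{BT1} D. P. Banjade and T. T. Trent, \emph{Wolff's problem of ideals in the multiplier algebra on Dirichlet space}, arXiv:1302.5732.

\bibitem[BT2]{BT2} D. P. Banjade and T. T. Trent, \emph{Wolff's problem of ideals in the multiplier algebra on weighted Dirichlet space}, arXiv:1304.1191.

\bibitem[C]{C} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. 76 (1962), 547--559.

\bibitem[G]{G} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[HW]{HW} M. Hartz and B. D. Wick, \emph{Ideal membership in $H^\infty$: Toeplitz corona approach}, arXiv:1709.07939.

\bibitem[H]{H} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

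\bibitem[L]{L} S. Luo, \emph{Corona theorem for the Dirichlet-type space}, arXiv:2309.12850.

\bibitem[S]{S} D. A. Stegenga, \emph{Multipliers of the Dirichlet space}, Illinois J. Math. 24 (1980), 113--139.

\bibitem[To]{To} V. A. Tolokonnikov, \emph{The corona theorem in algebras of bounded analytic functions}, Amer. Math. Soc. Transl. (2) 149 (1991).

\bibitem[T]{T} S. Treil, \emph{Estimates in the corona theorem and ideals of $H^\infty$: a problem of T.~Wolff}, J. Anal. Math. 87 (2002), 481--495.

\bibitem[Tr]{Tr} T. T. Trent, \emph{A corona theorem for multipliers on Dirichlet space}, Integral Equations Operator Theory 49 (2004), 123--139.

\bibitem[X]{X} J. Xiao, \emph{The $\db$-problem for multipliers of the Sobolev space}, Manuscripta Math. 97 (1998), 217--232.

\end{thebibliography}

\end{document}
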